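\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Collusion-Proof Efficiency via Itemized Vickrey Prices: Gross Substitutes, Maximal Domains, and Exact Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks on which valuation domains a combinatorial auction can be efficient in dominant strategies when bidders may form secret coalitions and exchange money. Earlier work constructs such an auction for identical units and rules one out for unrestricted valuations. The boundary between these cases is determined here. Under gross substitutes, a deterministic auction makes it dominant for every coalition to reveal its membership and its values. The auction needs no prior, no bound on values, and no fines. It splits Vickrey payments into item prices that rise with the set of rivals. With at least four bidders whose domains contain the additive valuations, a single valuation outside gross substitutes excludes every such mechanism that is individually rational and runs no deficit, whatever its message spaces and even with randomization. On arbitrary domains closed under scaling, a mechanism exists exactly when bidders are substitutes, and coalition payoffs are then unique. For max--min bidders, the same condition characterizes when ordinary bids and exactly balanced payments suffice.
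\end{abstract}

\noindent\textbf{JEL Codes:} D44, D82, D47, C71, D81

\section{Introduction}\label{sec:intro}

The Vickrey auction allocates goods efficiently as long as bidders act alone. Its incentives fail once two of them can coordinate their bids and share the proceeds. This paper asks when efficiency in dominant strategies can be restored for a seller who knows neither the bidders' values nor who colludes with whom. \citet{ChenMicali2012} and \citet{DeckelbaumMicali2017} show that it can be restored in multi-unit auctions, and the latter show that it cannot in unrestricted combinatorial auctions. The domains in between appear to have remained undecided. They include the assignment market, in which the goods differ and each bidder wants one.

A single good shows the basic idea, which is due to Chen and Micali. A ring gains in a second-price auction by withdrawing its losing bids. If bidders may declare the ring and pay only the highest outside bid, withdrawal serves no purpose. With several goods, a declared coalition should likewise pay the externality that it imposes on outsiders. The difficulty is to divide that bill. Dominance must hold against all messages, including those in which an outsider names some members of a true coalition as her partners. Those members can accept, and different members can accept different invitations. No such pattern may lower the coalition's total payment.

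The construction rests on a decomposition of Vickrey payments. Start from Walrasian prices, lower all of them at the same speed, and record the price at which a given group of rivals first buys each good. Under gross substitutes, the recorded prices of the goods that the rivals lose add up to the Vickrey payment for those goods. They cover the externality of every bundle, and they rise when the group of rivals grows. These properties rule out all deviations at once.

The paper has three main results.

First, the whole gross-substitutes domain admits an efficient auction in which truth is dominant for every coalition (Theorem~\ref{thm:gs}). The auction is deterministic and reduces to the Vickrey auction when nobody colludes. At every message profile, each bidder pays between zero and her reported value for what she receives. For integer valuations it runs in polynomial time.

Second, the boundary is exact. On any domain closed under scaling, an efficient, individually rational, non-deficit mechanism with dominant strategies for all coalitions exists if and only if maximal welfare is submodular in the set of bidders (Theorem~\ref{thm:char}). With four or more bidders, gross substitutes is the largest domain containing the additive valuations on which such a mechanism exists (Theorem~\ref{thm:max}).

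Third, the same domains arise in a different model. If bidders judge a menu of payment rules by its worst case, declarations can be dropped and every rule can balance exactly (Theorem~\ref{thm:menu}). With $n$ bidders, $\binom{n}{\lfloor n/2\rfloor}$ rules suffice, and this many are needed even for one good.

The results rest on different assumptions. The first two use risk-neutral, quasi-linear preferences, and only the third uses ambiguity aversion. Outside gross substitutes, the sufficiency half of Theorem~\ref{thm:char} fines inconsistent declarations, although no fine is paid under truthful play. Throughout, the members of a coalition know one another's values and can make binding agreements. Collusion still reduces revenue; the mechanisms prevent it from distorting the allocation.

\paragraph{Related literature.}
The classical results concern mechanisms in which bidders report only valuations. \citet{GreenLaffont1979} show that efficiency is incompatible with coalition incentive compatibility. \citet{Schummer2000} obtains strong restrictions from two-person bribes, and \citet{GoldbergHartline2005} show that collusion-proof single-parameter mechanisms are essentially posted prices.

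The closest papers enlarge the message space. \citet{ChenMicali2012} introduce declared coalitions and obtain efficiency in multi-unit auctions, using a known bound on values and large fines. \citet{DeckelbaumMicali2017} formulate collusive dominance for arbitrary message spaces, remove both assumptions in the multi-unit case, and prove the impossibility for unrestricted valuations. The solution concept, the use of declarations, and the goal of avoiding fines come from these two papers. The contributions here are the division of payments for heterogeneous goods and the characterization of the feasible domains.

Substitutability already plays a central role in the analysis of the Vickrey auction. \citet{YokooEtAl2004} show that submodularity in bidders prevents false-name bidding, and \citet{AusubelMilgrom2002} show that gross substitutes is the maximal domain for this submodularity. Their results explain why a coalition would not split itself under Vickrey pricing. They do not cover deviations in which its members join outsiders, or mechanisms with other messages and payments. The proof of Theorem~\ref{thm:max} combines their device of additive rivals with a new bound on coalition payoffs. The item prices use two familiar features of gross substitutes: demand can be computed greedily \citep{DressTerhalle1995,PaesLeme2017}, and equilibria respond monotonically to entry \citep{KelsoCrawford1982,GulStacchetti1999}. Accumulating Vickrey payments along a price path goes back to \citet{Ausubel2004,Ausubel2006}.

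Another strand relies on distributions of types. \citet{CheKim2006} and \citet{Safronov2018} construct collusion-proof Bayesian mechanisms, and \citet{Csoka2025} obtains utility guarantees when the distributions are themselves reported. \citet{Guo2019,Guo2024} uses ambiguous transfers for implementation and for collusion-proof surplus extraction when beliefs vary with types. \citet{Odahara2026} balances a dominant-strategy mechanism by giving each agent a worst payment rule that does not depend on reports. Section~\ref{sec:menu} applies that technique to all coalitions simultaneously.

Section~\ref{sec:setup} presents an example, the model, and a payoff-equivalence result. Section~\ref{sec:gs} constructs the auction, and Section~\ref{sec:domain} characterizes the feasible domains. Section~\ref{sec:menu} treats max--min bidders, and Section~\ref{sec:conclusion} concludes. The appendices contain the algorithm and the remaining proofs.

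\section{Collusive Dominance and Payoff Equivalence}\label{sec:setup}

This section first shows why the division of a joint payment matters. It then states the model and the restrictions that every mechanism must satisfy.

\subsection{A motivating five-bidder assignment market}\label{subsec:example}

There are four goods $a,b,c,d$, and each bidder wants at most one. Bidders 1--4 report the values $(2,2,10,10)$, and bidder~5 reports $(1,1,0,0)$. The declared coalitions are $\{1,2\}$, $\{3,4\}$, and $\{5\}$. The seller selects the efficient allocation that gives $a,c,b,d$ to bidders $1,2,3,4$, respectively. Without either pair, the others would obtain $21$ instead of $12$, so each pair owes $9$. Table~\ref{tab:example} shows two divisions of these bills.

\begin{table}[ht]
\centering
\caption{Two divisions of the joint Vickrey payments}
\label{tab:example}
\begin{tabular}{@{}lcccc@{}}
\toprule
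 & Bidder 1 ($a$) & Bidder 2 ($c$) & Bidder 3 ($b$) & Bidder 4 ($d$)\\
\midrule
Uncoordinated division & $0$ & $9$ & $0$ & $9$\\
Itemized prices & $1$ & $8$ & $1$ & $8$\\
\bottomrule
\end{tabular}
\end{table}

The first division looks sound within each pair. Removing $a$ alone costs bidders $\{3,4,5\}$ nothing, and removing $c$ alone costs them $8$. Suppose, however, that the true coalition is $\{1,3\}$, that bidder~1 values only $a$, and that bidder~3 values only $b$, each at $2$. If they tell the truth, the declarations of bidders 2 and~4 are unconfirmed and their bids are discarded. The coalition then pays $1$ for displacing bidder~5. By sending the messages above, it obtains both goods for nothing.

The second division removes this gain. Lower all prices in parallel from the Walrasian vector $(2,2,10,10)$. At $(1,1,9,9)$, the group $\{3,4,5\}$ becomes willing to add either $a$ or $c$ to its holdings. The tie is resolved in favor of $a$, which requires no bidder to give up her own good. The group adds $c$ later, at price $8$.

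\subsection{Valuations, mechanisms, and timing}\label{subsec:model}

Let $N=\{1,\dots,n\}$ be the set of bidders, with $n\ge2$, and let $M$ be a set of $m\ge1$ goods. A \emph{valuation} is a nondecreasing function $2^M\to\R_+$ that vanishes on the empty set. Bidder $i$'s valuation $\theta_i$ lies in a nonempty set $\Theta_i$, and $\Theta:=\prod_i\Theta_i$ is the \emph{domain}. For $p\in\R^M$, write $p(Y):=\sum_{j\in Y}p_j$. Nonnegative vectors are thus identified with \emph{additive} valuations.

An allocation gives the bidders disjoint bundles. For $R\subseteq N$, let $W(\theta_R)$ be the largest total value that the bidders in $R$ can obtain from $M$, with $W(\theta_\varnothing)=0$. An allocation is \emph{efficient} at $\theta$ if it attains $W(\theta)$. \emph{Bidders are substitutes} on $\Theta$ if $R\mapsto W(\theta_R)$ is submodular for every $\theta\in\Theta$. The domain is \emph{scalable} if $t\theta_i\in\Theta_i$ whenever $\theta_i\in\Theta_i$ and $t\in[0,1]$.

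A mechanism gives each bidder an arbitrary set of messages. It maps each message profile to a lottery over allocations and a vector of expected payments. The seller commits to the mechanism first. The bidders are then divided into coalitions by a partition $P$ that the seller does not observe, and all coalitions choose messages simultaneously. A coalition's payoff is its members' expected total value minus their total payment.

\begin{definition}[Admissible mechanism]\label{def:admissible}
A mechanism is \emph{admissible} if there is a joint message $\sigma_S(\theta_S)$ for every nonempty $S\subseteq N$ and every $\theta_S\in\Theta_S$ such that:
\begin{enumerate}
\item[(i)] $\sigma_S(\theta_S)$ maximizes the payoff of $S$ against every message profile of $N\setminus S$;
\item[(ii)] for every partition $P$ and every $\theta$, the messages $(\sigma_S(\theta_S))_{S\in P}$ yield an efficient allocation with probability one, a nonnegative payoff for every $S\in P$, and a nonnegative total payment.
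\end{enumerate}
\end{definition}

Condition (i) is collusive dominance. Condition (ii) collects efficiency, individual rationality, and no deficit. A mechanism whose messages include valuations is \emph{fine-free} if, at every message profile, each bidder pays between zero and her reported value for her bundle.

\subsection{Coalitional payoff equivalence}\label{subsec:equivalence}

The necessity results use only the following consequences of admissibility.

\begin{definition}[Payoff system]\label{def:system}
A \emph{payoff system} assigns to each partition $P$ and profile $\theta$ a random allocation $g^P(\theta)$, efficient with probability one, and numbers $U^P_S(\theta)$ for $S\in P$, such that:
\begin{enumerate}
\item[(P1)] for every $r_S\in\Theta_S$,
\[
U_S^P(\theta)\ge U_S^P(r_S,\theta_{-S})
+\E\sum_{i\in S}(\theta_i-r_i)\bigl(g_i^P(r_S,\theta_{-S})\bigr);
\]
\item[(P2)] if $P'$ is obtained from $P$ by merging $S$ and $S'$, then $U^{P'}_{S\cup S'}(\theta)\ge U^P_S(\theta)+U^P_{S'}(\theta)$;
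\item[(P3)] $U_S^P(\theta)\ge0$ for every $S\in P$, and $\sum_{S\in P}U_S^P(\theta)\le W(\theta)$.
\end{enumerate}
\end{definition}

The outcomes and payoffs of an admissible mechanism form a payoff system. Coalition $S$ could send $\sigma_S(r_S)$, which gives (P1). Coalition $S\cup S'$ could send $(\sigma_S(\theta_S),\sigma_{S'}(\theta_{S'}))$, which gives (P2). Condition (ii) gives (P3). The next proposition is the envelope argument of \citet{Holmstrom1979}, applied to a coalition.

\begin{proposition}[Coalitional payoff equivalence]\label{prop:envelope}
Fix a payoff system, a profile $\theta$, and $S\in P$. If $t\theta_S\in\Theta_S$ for every $t\in[0,1]$, then
\begin{equation}\label{eq:envelope}
U_S^P(\theta)=W(\theta)-W(\theta_{-S})+U_S^P(0_S,\theta_{-S}).
\end{equation}
In particular, $U_S^P(\theta)\ge W(\theta)-W(\theta_{-S})$.
\end{proposition}

\begin{proof}
Put $\alpha(t):=\E\sum_{i\in S}\theta_i(g_i^P(t\theta_S,\theta_{-S}))$. Both $t\mapsto U_S^P(t\theta_S,\theta_{-S})$ and $t\mapsto W(t\theta_S,\theta_{-S})$ satisfy
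\begin{equation}\label{eq:subgradient}
F(t)\ge F(s)+(t-s)\alpha(s)\qquad\text{for all }s,t\in[0,1],
\end{equation}
the first by (P1) and the second by efficiency. For $s<t$, the increment of either function on $[s,t]$ therefore lies between $(t-s)\alpha(s)$ and $(t-s)\alpha(t)$. Summing over a grid of mesh $1/k$ shows that their increments on $[0,1]$ differ by at most $(\alpha(1)-\alpha(0))/k$. Letting $k\to\infty$ gives \eqref{eq:envelope}. The last claim follows from (P3).
\end{proof}

\section{Efficiency Without Fines Under Gross Substitutes}\label{sec:gs}

\subsection{The gross-substitutes domain}

A valuation satisfies \emph{gross substitutes} if, whenever a bundle is demanded and some prices rise, its goods with unchanged prices all belong to some bundle demanded at the new prices. Additive valuations, unit-demand valuations, and valuations for identical units with nonincreasing marginal values all qualify. The following published facts are used.

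\begin{enumerate}
\item[(F1)] A valuation $f$ satisfies gross substitutes if and only if, for all $Y,Z\subseteq M$ and $j\in Y\setminus Z$, there is $E\subseteq Z\setminus Y$ with $|E|\le1$ such that
\begin{equation}\label{eq:exchange}
f(Y)+f(Z)\le f(\widetilde Y)+f(\widetilde Z),
\quad
\widetilde Y:=(Y\setminus\{j\})\cup E,
\quad
\widetilde Z:=(Z\cup\{j\})\setminus E
\end{equation}
\citep{FujishigeYang2003}. Adding an additive valuation clearly preserves this property.
\item[(F2)] Gross-substitutes valuations are submodular \citep{GulStacchetti1999}. If $f$ and $f'$ satisfy gross substitutes, so does $Y\mapsto\max_{Z\subseteq Y}[f(Z)+f'(Y\setminus Z)]$ \citep{Murota2003,LehmannEtAl2006}.
\item[(F3)] If all bidders have gross-substitutes valuations and $(X_i)$ is an efficient partition of $M$, there are prices $p^\ast\in\R^M_+$ at which each bidder $i$ demands $X_i$ \citep{KelsoCrawford1982,GulStacchetti1999}.
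\item[(F4)] A valuation $f$ satisfies gross substitutes if and only if its indirect utility $p\mapsto\max_Y[f(Y)-p(Y)]$ is submodular on $\R_+^M$ \citep{AusubelMilgrom2002}.
\end{enumerate}

\subsection{Itemized Vickrey prices}\label{subsec:prices}

Fix a nonempty set $T$ of bidders with gross-substitutes reports $(r_i)_{i\in T}$, and a partition $(X_i)_{i\in T}$ of $M$ that attains $W(r_T)$. Such a partition exists because valuations are nondecreasing. For $R\subseteq T$, put $X_R:=\bigcup_{i\in R}X_i$, and let $w_R(Y)$ be the largest reported value that $R$ can obtain from the goods in $Y$. Thus $w_\varnothing\equiv0$ and $w_R(M)=W(r_R)$. Efficiency gives $w_R(X_R)=\sum_{i\in R}r_i(X_i)$.

\begin{lemma}[Monotone itemization]\label{lem:prices}
There are vectors $z^R\in\R_+^M$, one for each $R\subseteq T$, such that
\begin{enumerate}
\item[(a)] $z^R(Y)\ge w_R(M)-w_R(M\setminus Y)$ for every $Y\subseteq M$;
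\item[(b)] $z^R(M\setminus X_R)=w_R(M)-w_R(X_R)$;
\item[(c)] $z^R\le z^{R'}$ coordinatewise whenever $R\subseteq R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Breaking ties.}
Take $p^\ast$ from (F3) and fix $\varepsilon>0$. Put $r_i^\varepsilon(Y):=r_i(Y)+\varepsilon|Y\cap X_i|$, and define $f_R$ from the valuations $r_i^\varepsilon$ as $w_R$ was defined from the $r_i$. By (F1) and (F2), every $f_R$ is submodular and satisfies \eqref{eq:exchange}.

Let $p$ satisfy $p_j^\ast<p_j<p_j^\ast+\varepsilon$ for all $j$. Passing from $(r_i,p^\ast)$ to $(r_i^\varepsilon,p)$ adds a positive amount to bidder $i$'s surplus for each good she takes from $X_i$, and a negative amount for each other good. Hence $X_i$ is her unique demand. For nonempty $R$, the quantity $f_R(Y)-p(Y)$ is a sum of individual surpluses over a partition of $Y$, so $X_R$ is its unique maximizer. This also holds for $R=\varnothing$, since all prices are positive. By avoiding finitely many hyperplanes, choose $p$ so that, for every $R$, distinct sets of equal size have distinct values of $f_R(Y)-p(Y)$.

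For $t\in\R$, define
\[
s_R(Y,t):=f_R(Y)-p(Y)-t|Y|.
\]
Call $t$ \emph{regular} if $s_R(\cdot,t)$ has a unique maximizer $D_R(t)$ for every $R$. Two sets of equal size never tie, and two sets of different sizes tie at one value of $t$. Thus all but finitely many $t$ are regular. Moreover, $0$ is regular and $D_R(0)=X_R$.

\emph{Demand shrinks along the path.}
Let $t<t'$ be regular, and put $Y:=D_R(t')$ and $Z:=D_R(t)$. If $j\in Y\setminus Z$, then \eqref{eq:exchange} gives
\[
s_R(\widetilde Y,t')+s_R(\widetilde Z,t)
\ge s_R(Y,t')+s_R(Z,t)+(1-|E|)(t'-t).
\]
This is impossible because $Y$ and $Z$ are the unique maximizers and $\widetilde Y\ne Y$. Therefore
\begin{equation}\label{eq:nested}
D_R(t')\subseteq D_R(t).
\end{equation}

\emph{Demand grows with the group.}
Let $R\subseteq R'$ and let $t$ be regular. Split $D_{R'}(t)$ into disjoint sets $Z$ and $Z'$ with $f_{R'}(D_{R'}(t))=f_R(Z)+f_{R'\setminus R}(Z')$. The set $Z$ maximizes $s_R(\cdot,t)$ among subsets of $M\setminus Z'$, since otherwise $D_{R'}(t)$ could be improved. Put $Y:=D_R(t)$ and suppose that $j\in Y\setminus(Z\cup Z')$. Then \eqref{eq:exchange} gives
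\[
s_R(\widetilde Y,t)+s_R(\widetilde Z,t)\ge s_R(Y,t)+s_R(Z,t).
\]
But $s_R(\widetilde Y,t)<s_R(Y,t)$ by uniqueness, and $s_R(\widetilde Z,t)\le s_R(Z,t)$ because $\widetilde Z$ is disjoint from $Z'$. This contradiction proves
\begin{equation}\label{eq:entry}
D_R(t)\subseteq D_{R'}(t).
\end{equation}

\emph{Threshold prices.}
The set $D_R(t)$ equals $M$ for very negative $t$ and is empty for large $t$. By \eqref{eq:nested}, each good $j$ has a finite threshold $\tau_j^R$: it belongs to $D_R(t)$ at regular $t<\tau_j^R$ and not at regular $t>\tau_j^R$. Put $\zeta_j^R:=p_j+\tau_j^R$. By \eqref{eq:entry}, these vectors satisfy (c).

Fix $R$ and let $t_1<\dots<t_k$ be its distinct thresholds. Put $D_0:=M$ and $D_l:=\{j:\tau_j^R>t_l\}$, so that $D_k=\varnothing$. By continuity, both $D_{l-1}$ and $D_l$ maximize $s_R(\cdot,t_l)$. In particular, $0$ is not a threshold, and $X_R$ is one of the sets $D_l$. For every $Y_l\subseteq D_{l-1}\setminus D_l$, optimality at $t_l$ gives
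\begin{equation}\label{eq:layer}
\zeta^R(Y_l)\le f_R(D_{l-1})-f_R(D_{l-1}\setminus Y_l),
\end{equation}
with equality when $Y_l=D_{l-1}\setminus D_l$. Summing the equalities yields $\zeta^R(D_l)=f_R(D_l)$ for every $l$, and hence
\begin{equation}\label{eq:tight}
\zeta^R(M)=f_R(M),\qquad \zeta^R(X_R)=f_R(X_R).
\end{equation}
For arbitrary $Y$, take $Y_l:=Y\cap(D_{l-1}\setminus D_l)$. Since $Y\cap D_l\subseteq D_{l-1}\setminus Y_l$, submodularity bounds the right side of \eqref{eq:layer} by $f_R(Y\cap D_{l-1})-f_R(Y\cap D_l)$. Summing over $l$ gives $\zeta^R(Y)\le f_R(Y)$. Applied to $M\setminus Y$ and combined with \eqref{eq:tight}, this proves (a) with $f_R$ in place of $w_R$. Equation \eqref{eq:tight} also proves (b) for $f_R$.

\emph{Removing the perturbation.}
By (a), monotonicity of $f_R$, and \eqref{eq:tight}, every coordinate of $\zeta^R$ lies in $[0,f_R(M)]$. Also $0\le f_R-w_R\le m\varepsilon$. Along some sequence $\varepsilon\to0$, all the vectors $\zeta^R$ therefore converge. Their limits satisfy (a)--(c).
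\end{proof}

\subsection{The itemized auction}\label{subsec:auction}

Each bidder $i$ reports a valuation $r_i\in\Theta_i$ and names a set $C_i\subseteq N$ that contains her. A nonempty set $B$ is a \emph{confirmed block} if $C_i=B$ for every $i\in B$. Distinct confirmed blocks are disjoint. Let $T$ be their union, and call the bidders outside $T$ \emph{unconfirmed}. The \emph{itemized auction} has three steps.
\begin{enumerate}
\item Unconfirmed bidders receive nothing and pay nothing. If $T$ is empty, the auction ends.
\item The goods are divided among $T$ by a partition $(X_i)_{i\in T}$ that attains $W(r_T)$.
\item A bidder $i$ in the confirmed block $B$ pays $z^{T\setminus B}(X_i)$, with the prices of Lemma~\ref{lem:prices}.
\end{enumerate}
Any fixed selection of the partition and of the price family may be used.

\begin{theorem}[Fine-free efficiency under gross substitutes]\label{thm:gs}
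Suppose every valuation in the domain satisfies gross substitutes. In the itemized auction, it is dominant for every coalition $S$ to have each member $i$ send $(\theta_i,S)$. The auction is deterministic, admissible, and fine-free. A truthful coalition has a nonnegative payoff against all messages of the other bidders.
\end{theorem}

\begin{proof}
Fix $S$, $\theta_S$, and the outsiders' messages. Let $R$ be the union of the confirmed blocks that are disjoint from $S$. Neither $R$ nor the function $w_R$ depends on the messages of $S$.

Consider any joint message of $S$, and let $Y$ be the set of goods that its members receive. If $i\in S$ lies in a confirmed block $B$, then $R\subseteq T\setminus B$. By (c), she pays at least $z^R(X_i)$. By (a), the coalition therefore pays at least $w_R(M)-w_R(M\setminus Y)$. Its payoff is at most
\begin{equation}\label{eq:bound}
\sum_{i\in S\cap T}\theta_i(X_i)+w_R(M\setminus Y)-w_R(M)
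\le W(\theta_S,r_R)-W(r_R).
\end{equation}
Under the truthful message, $S$ is a confirmed block and $T=S\cup R$. By (b), the coalition pays exactly $w_R(M)-w_R(X_R)$. Since the partition attains $W(\theta_S,r_R)$, its payoff equals the right side of \eqref{eq:bound}. Truth is thus dominant, and its payoff is nonnegative.

When all coalitions are truthful, $T=N$ and the allocation is efficient. Finally, at any message profile and for $i\in B$, properties (c) and (b) give
\[
0\le z^{T\setminus B}(X_i)\le z^{T\setminus\{i\}}(X_i)
=W(r_{T\setminus\{i\}})-\bigl[W(r_T)-r_i(X_i)\bigr]\le r_i(X_i).
\]
Hence the auction is fine-free and never runs a deficit.
\end{proof}

\begin{remark}[Resale and false names]
The bound \eqref{eq:bound} remains valid if the coalition redistributes $Y$ among its members after the auction. A bidder who controls several identities is a coalition whose other members have zero valuations. She attains the same bound by bidding truthfully under one identity while the others name only themselves and report zero. Neither internal resale nor false-name bidding is therefore profitable.
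\end{remark}

Appendix~\ref{app:computation} replaces the limit in Lemma~\ref{lem:prices} by a greedy algorithm.

\section{The Domain Boundary}\label{sec:domain}

This section shows that the payoffs of the itemized auction are forced, and that they can be delivered exactly when bidders are substitutes.

\subsection{Unique payoffs and existence}

\begin{proposition}[Unique coalition payoffs]\label{prop:unique}
If a scalable domain has a payoff system, then
\begin{equation}\label{eq:unique}
U_S^P(\theta)=W(\theta)-W(\theta_{-S})
\qquad\text{for all }P,\ S\in P,\ \theta\in\Theta,
\end{equation}
and bidders are substitutes.
\end{proposition}

\begin{proof}
By \eqref{eq:envelope} and (P3), it suffices for \eqref{eq:unique} to show that $U_S^P(0_S,\theta_{-S})\le0$. Use induction on the number of coalitions in $P$. For $P=\{N\}$, the claim is part of (P3). Otherwise choose another coalition $S'\in P$, merge it with $S$ to form $P'$, and put $\theta':=(0_S,\theta_{-S})$. Condition (P2), the induction hypothesis, and Proposition~\ref{prop:envelope} give, in that order,
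\[
U_S^P(\theta')+U_{S'}^P(\theta')
\le U^{P'}_{S\cup S'}(\theta')
=W(\theta')-W(\theta'_{-S'})
\le U_{S'}^P(\theta').
\]
The equality also uses $\theta'_S=0$. This proves \eqref{eq:unique}.

Now fix $\theta$, a set $R$, and distinct $i,k\notin R$. Put $Q:=R\cup\{i,k\}$ and set the valuations outside $Q$ to zero. Applying (P2) and \eqref{eq:unique} to the merger of $\{i\}$ and $\{k\}$ gives
\[
\bigl[W(\theta_Q)-W(\theta_{R\cup\{k\}})\bigr]
+\bigl[W(\theta_Q)-W(\theta_{R\cup\{i\}})\bigr]
\le W(\theta_Q)-W(\theta_R).
\]
These inequalities are equivalent to submodularity.
\end{proof}

On a scalable gross-substitutes domain, every admissible mechanism thus raises the same expected revenue as the itemized auction, for each profile and each partition.

\begin{theorem}[Characterization of feasible domains]\label{thm:char}
A scalable domain has an admissible mechanism if and only if bidders are substitutes on it. The mechanism can then be chosen to be deterministic, with nonnegative payments, and it needs no bound on values.
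\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:unique}. Appendix~\ref{app:char} constructs the mechanism.
\end{proof}

\subsection{Maximality of gross substitutes}

The next result does not assume scalability. It is enough that one bidder may have one valuation outside gross substitutes.

\begin{theorem}[Maximal domain]\label{thm:max}
Let $n\ge4$, and suppose that every $\Theta_i$ contains all additive valuations. The following are equivalent:
\begin{enumerate}
\item[(i)] every valuation in the domain satisfies gross substitutes;
\item[(ii)] there is a deterministic, fine-free, admissible mechanism;
\item[(iii)] there is an admissible mechanism;
\item[(iv)] there is a payoff system.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gs} and Section~\ref{subsec:equivalence} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Assume (iv). Take any valuation $v$ in the domain, relabel so that $v\in\Theta_4$, and let $u$ be its indirect utility. Fix $p,q\in\R^M_+$. Give bidders $1,2,3$ the additive valuations $p$, $q$, and $p\wedge q$, give bidder~4 the valuation $v$, and give all others zero. For $K\subseteq\{1,2,3\}$, let $\theta^K$ be this profile with the valuations of $\{1,2,3\}\setminus K$ replaced by zero. Put $\omega(K):=W(\theta^K)$, and omit braces from sets. Let $P_0$ be the partition into singletons, and let $P_1$ and $P_2$ have $12$ and $123$, respectively, as their only nonsingleton coalitions.

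First consider $P_2$ when everyone but bidder~4 has zero valuation. If her valuation is additive with value one for each good, she receives $M$ and obtains at least $m$, by Proposition~\ref{prop:envelope}. Condition (P1) then gives $U_4^{P_2}(\theta^\varnothing)\ge v(M)=\omega(\varnothing)$. By (P3), $U_{123}^{P_2}(\theta^\varnothing)=0$.

Bidders $1,2,3$ are additive, so Proposition~\ref{prop:envelope} applies to every coalition among them. At $\theta^3$, it combines with (P2) to give
\[
U_{12}^{P_1}(\theta^3)+U_3^{P_1}(\theta^3)
\le U_{123}^{P_2}(\theta^3)
=\omega(3)-\omega(\varnothing)
\le U_3^{P_1}(\theta^3).
\]
Hence $U_{12}^{P_1}(\theta^3)=0$. At $\theta^{123}$, the same two tools give
\[
\bigl[\omega(123)-\omega(23)\bigr]+\bigl[\omega(123)-\omega(13)\bigr]
\le U_1^{P_0}+U_2^{P_0}
\le U_{12}^{P_1}
=\omega(123)-\omega(3).
\]
Therefore $\omega(123)+\omega(3)\le\omega(13)+\omega(23)$.

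If the additive bidders' coordinatewise maximum is $a$, then maximal welfare is
\[
\max_Y\bigl[v(Y)+a(M\setminus Y)\bigr]=u(a)+a(M).
\]
The four maxima above are $p\vee q$, $p\wedge q$, $p$, and $q$. The linear terms cancel, leaving $u(p\vee q)+u(p\wedge q)\le u(p)+u(q)$. By (F4), $v$ satisfies gross substitutes.
\end{proof}

\begin{remark}[Coalition size and the number of bidders]
The proof uses only coalitions of at most three bidders. Four bidders are needed for the conclusion. With three bidders and submodular valuations, take an efficient partition $(X_1,X_2,X_3)$. Then
\[
W(\theta_{13})+W(\theta_{23})
\ge\theta_1(X_1)+\theta_2(X_2)+\theta_3(X_2\cup X_3)+\theta_3(X_1\cup X_3)
\ge W(\theta)+W(\theta_3).
\]
Together with its permutations and the subadditivity of welfare, this shows that bidders are substitutes. Theorem~\ref{thm:char} therefore covers all submodular valuations when $n=3$.
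\end{remark}

\section{Ordinary Bids and Exact Balance}\label{sec:menu}

The mechanisms above ask a coalition to identify itself. This section shows that ambiguity about the payment rule can replace that declaration on the same domains.

\subsection{Payment menus and pooled evaluation}

A \emph{menu} consists of an efficient direct allocation rule $g$ and finitely many payment rules $x^\ell:\Theta\to\R^n$, indexed by $\ell\in L$. One rule is drawn after bidding, by a device that ignores the bids. Bidders know nothing about its law and evaluate payoffs by the worst rule, as in \citet{GilboaSchmeidler1989}. Under rule $\ell$ and reports $r$, coalition $S$ obtains
\[
u_S^\ell(\theta_S;r):=\sum_{i\in S}\bigl[\theta_i(g_i(r))-x_i^\ell(r)\bigr].
\]

A coalition maximizes $\min_\ell\E\,u_S^\ell$. This criterion assumes that side payments can depend on the realized settlement. Under any such agreement, the members' worst-case payoffs sum to at most the worst case of their total, and sharing the total in fixed proportions attains this bound. The assumption matters: members restricted to fixed bribes would still gain by manipulating the menu below.

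A menu is \emph{admissible} if three conditions hold. For every coalition and every finitely supported belief about outsiders' reports, truth maximizes the coalition's criterion among finitely supported random reports. Every truthful bidder has a nonnegative payoff under every rule. No rule runs a deficit.

\subsection{Ambiguous priority}

For an ordering $\pi$ of $N$, let $A_i^\pi$ be the set of bidders who precede $i$. The \emph{priority rule} of $\pi$ is
\begin{equation}\label{eq:priority}
x_i^\pi(r):=r_i(g_i(r))-\bigl[W(r_{A_i^\pi\cup\{i\}})-W(r_{A_i^\pi})\bigr].
\end{equation}
Its truthful payoffs form a marginal-contribution vector in the sense of \citet{Shapley1971}.

\begin{theorem}[Exact balance without declarations]\label{thm:menu}
Suppose the domain is scalable or satisfies the hypotheses of Theorem~\ref{thm:max}.
\begin{enumerate}
\item[(a)] An admissible menu exists if and only if an admissible mechanism exists. In that case, there is an admissible menu of at most $\binom n{\lfloor n/2\rfloor}$ priority rules, and payments sum to zero under each.
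\item[(b)] For one good with values in $[0,1]$, every admissible menu has at least $\binom n{\lfloor n/2\rfloor}$ rules.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Given an admissible menu, put $g^P:=g$ and $U_S^P(\theta):=\min_\ell u_S^\ell(\theta_S;\theta)$. Optimality of truth under point beliefs gives (P1), because the allocation does not depend on $\ell$. The minimum of a sum is at least the sum of the minima, which gives (P2). Together with participation and no deficit, it also gives (P3). An admissible mechanism then exists by Proposition~\ref{prop:unique} and Theorem~\ref{thm:char}, or by Theorem~\ref{thm:max}.

Conversely, suppose an admissible mechanism exists. Then bidders are substitutes. For a scalable domain this is Theorem~\ref{thm:char}. In the other case, the domain lies in the full gross-substitutes domain, which is scalable and has an admissible mechanism.

The subsets of $N$ can be partitioned into $\binom n{\lfloor n/2\rfloor}$ chains \citep{deBruijnEtAl1951}. For each chain, choose an ordering in which every set of the chain is a final segment, and include its priority rule. The brackets in \eqref{eq:priority} are nonnegative and sum to $W(r)$. Each rule is therefore individually rational and exactly balanced.

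Fix $S$, and let $\pi(S)$ be a chosen ordering in which $S$ comes last. Under $\pi(S)$, the brackets of its members sum to $W(r)-W(r_{-S})$. Under any ordering they sum to at least this amount, because moving the outsiders to the front weakly lowers each member's marginal contribution. Thus, for all reports $r$ and every $\pi$,
\begin{align*}
u_S^{\pi(S)}(\theta_S;r)
&=\sum_{i\in S}\theta_i(g_i(r))+\sum_{i\notin S}r_i(g_i(r))-W(r_{-S})\\
&\le W(\theta_S,r_{-S})-W(r_{-S})
\le u_S^\pi\bigl(\theta_S;(\theta_S,r_{-S})\bigr).
\end{align*}
Since $\pi(S)$ does not depend on reports, the comparison survives expectations over beliefs and random reports. The worst case of any deviation is thus at most the worst case of truth. This last step is the argument of \citet{Odahara2026}, with a coalition in place of an agent.

(b) See Appendix~\ref{app:menu}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

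On scalable domains, efficient auctions with dominant strategies for all coalitions, voluntary participation, and no deficit exist exactly when bidders are substitutes. Gross substitutes permits an auction without fines, because joint Vickrey payments can be divided into item prices that increase with competition. With four or more bidders, no larger domain containing the additive valuations is feasible. Under pooled max--min evaluation, the same domains support ordinary bids and exact balance.

The results concern the designated dominant strategies of coalitions whose members share their information. They do not determine whether fines can always be avoided on feasible domains outside gross substitutes, or how much welfare must be lost on infeasible ones.

\appendix
\numberwithin{equation}{section}

\section{Computing the item prices}\label{app:computation}

\begin{proposition}[Polynomial time]
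For integer gross-substitutes valuations given by value oracles, the itemized auction can be run in time polynomial in $n$, $m$, and the bit length of the values.
\end{proposition}

\begin{proof}
For such valuations, an efficient partition and integer supporting prices $p^\ast\ge0$ can be computed in polynomial time \citep{Murota2003,PaesLeme2017}. Number the goods $1,\dots,m$. In the proof of Lemma~\ref{lem:prices}, take
\[
\varepsilon:=\frac1{4m},\qquad
p_j:=p_j^\ast+\varepsilon\Bigl(\frac12+2^{-j-1}\Bigr).
\]
For distinct sets of equal size, the values of $f_R-p$ differ by an integer multiple of $\varepsilon$ plus a nonzero number of absolute value below $\varepsilon/2$. So $p$ meets the requirements of that proof.

Each layer $D_{l-1}\setminus D_l$ is a singleton. Indeed, for $j$ in the layer, apply \eqref{eq:exchange} to $Y=D_{l-1}$ and $Z=D_l$. The set $E$ must be empty, so $D_l\cup\{j\}$ also maximizes $s_R(\cdot,t_l)$. Two such goods would produce a tie between sets of equal size.

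The chain is consequently obtained from the empty set by repeatedly adding the good that maximizes $f_R-p$. This takes $O(m^2)$ evaluations of $f_R$, each a gross-substitutes welfare problem. If $j$ is added to $D$, then $\zeta_j^R=f_R(D\cup\{j\})-f_R(D)$. Since $0\le f_R-w_R\le1/4$, the nearest integer to $\zeta_j^R$ is
\[
z_j^R:=w_R(D\cup\{j\})-w_R(D).
\]
Rounding preserves (c). These are the marginal values of the submodular function $w_R$ along a chain through $X_R$, which gives (a) and (b). The auction needs $z^R$ only for the at most $n$ sets $R=T\setminus B$.
\end{proof}

\section{Omitted proofs}

\subsection{Proof of sufficiency in Theorem~\ref{thm:char}}\label{app:char}

\begin{proof}
Use the messages, the confirmed blocks, and the set $T$ of Section~\ref{subsec:auction}. A bidder $k$ \emph{challenges} a confirmed block $B$ if $k\notin B$ and $C_k\cap B\ne\varnothing$. Every unconfirmed bidder receives nothing and pays the fine $W(r)$, computed from all $n$ reports. The rest of the outcome is as follows.
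\begin{itemize}
\item If no block is challenged, the goods are allocated efficiently among $T$. The members of each block $B$ share equally the nonnegative payment $W(r_{T\setminus B})-\sum_{i\in T\setminus B}r_i(X_i)$.
\item If exactly one block is challenged, the goods are allocated efficiently within that block, and no confirmed bidder pays.
\item If several blocks are challenged, no goods are allocated, and no confirmed bidder pays.
\end{itemize}
All payments are nonnegative. Fix $S$, $\theta_S$, and the outsiders' messages, and let $R$ be the union of the confirmed blocks disjoint from $S$.

\emph{Case 1: an outsider challenges a block in $R$.}
That block is confirmed and challenged whatever $S$ does, so $S$ never receives goods. Truth gives payoff zero and is optimal.

\emph{Case 2: Case 1 fails, and an outsider names a member of $S$.}
Under truth, $S$ is the only challenged block. It obtains $W(\theta_S)$ and pays nothing, which is its largest possible payoff.

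\emph{Case 3: neither case applies.}
Under truth, no block is challenged, and $S$ obtains $W(\theta_S,r_R)-W(r_R)$. A deviation that leaves a member unconfirmed yields at most $W(\theta_S)-W(r)$, which is no larger. Under any other deviation, $S$ is divided into confirmed blocks $B_1,\dots,B_k\subseteq S$, because no outsider names its members. No block is challenged, and $T=S\cup R$. The payoff of $S$ is
\[
\sum_{i\in S}(\theta_i-r_i)(X_i)+\sum_{l=1}^k\bigl[W(r_T)-W(r_{T\setminus B_l})\bigr].
\]
Because bidders are substitutes, the second sum is at most $W(r_T)-W(r_R)$. The payoff is therefore at most
\[
\sum_{i\in S}\theta_i(X_i)+\sum_{i\in R}r_i(X_i)-W(r_R)
\le W(\theta_S,r_R)-W(r_R).
\]

Truth is thus dominant, and its payoff is nonnegative in every case. When all coalitions are truthful, $T=N$ and no block is challenged, so the allocation is efficient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:menu}(b)}\label{app:menu}

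\begin{proof}
Write $y_S^\ell(r):=u_S^\ell(r_S;r)$. This is a sum of nonnegative individual payoffs. The menu generates a payoff system on a scalable domain, so Proposition~\ref{prop:unique} gives
\begin{equation}\label{eq:floor}
\min_\ell y_S^\ell(r)=W(r)-W(r_{-S})
\qquad\text{for all nonempty }S\text{ and all }r.
\end{equation}
Fix $S$ of size $\lfloor n/2\rfloor$. If $r_S=0$, then \eqref{eq:floor} gives $N\setminus S$ at least $W(r)$ under every rule. No deficit then forces $y_S^\ell(0_S,r_{-S})=0$ for every $\ell$.

Let the outsiders' reports be uniform on $\{0,1\}^{N\setminus S}$, and let every member of $S$ have value $t$. Write $\alpha(t)$ for the probability that $S$ wins when it reports truthfully. Both
\[
t\mapsto\min_\ell\E\,y_S^\ell(t\mathbf 1_S,r_{-S})
\qquad\text{and}\qquad
t\mapsto\E\,W(t\mathbf 1_S,r_{-S})
\]
satisfy \eqref{eq:subgradient}, by optimality of truth and by efficiency, respectively. As in Proposition~\ref{prop:envelope}, they have the same increment on $[0,1]$. The first vanishes at zero, so some rule $\ell(S)$ satisfies
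\[
\E\,y_S^{\ell(S)}(\mathbf 1_S,r_{-S})
=\E\bigl[W(\mathbf 1_S,r_{-S})-W(r_{-S})\bigr].
\]
By \eqref{eq:floor}, the two integrands agree at every $r_{-S}\in\{0,1\}^{N\setminus S}$.

Suppose that distinct sets $S$ and $S'$ of size $\lfloor n/2\rfloor$ have $\ell(S)=\ell(S')=\ell$. Let the members of $S\cup S'$ have value one and all others value zero. Each of $S$ and $S'$ faces an outsider with value one, so $y_S^\ell=y_{S'}^\ell=0$. Individual payoffs are nonnegative, and hence $y^\ell_{S\cup S'}=0$. But \eqref{eq:floor} requires $y^\ell_{S\cup S'}\ge1$. The map $S\mapsto\ell(S)$ is therefore injective on the sets of size $\lfloor n/2\rfloor$.
\end{proof}

\end{document}
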